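# Infinite-disorder criticality of layered Potts models on hierarchical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the $q$-state Potts ferromagnet with layered random interactions ($d-d_1=1$) on diamond hierarchical lattices, without a weak-disorder expansion. For all $q\ge2$ and $d\ge2$, we prove that the renormalization group has no fixed distribution of nonzero width. However weak the disorder, the critical couplings flow to zero temperature, and their mean and width both grow as $n^{2(d-1)}$ after $n$ iterations. The magnetization jumps at $T_c$, while the correlation length has an essential singularity, $\ln\xi\asymp(T-T_c)^{-1/2}$. These results establish and quantify the scenario proposed by Andelman and Aharony and by Muzy, Vieira and Salinas.

## I. INTRODUCTION

The Harris criterion [1], and its extension to interactions correlated along $d_1$ of the $d$ directions [2], decide whether disorder destabilizes a pure critical point. They do not say where the renormalization-group (RG) flow goes afterwards. For layered Potts models, with $d-d_1=1$, Andelman and Aharony [2] iterated the Migdal-Kadanoff relations numerically. They found a zero-temperature distribution whose moments diverge with finite ratios, and they inferred a magnetization jump and possible essential singularities. Muzy, Vieira and Salinas [3] applied the expansion of Derrida and Gardner [4] near the onset of relevance. They obtained a fixed point of negative variance, which they read as a sign of nonperturbative behavior. Neither calculation excludes other finite-disorder fixed points or determines the singularities. We know of no later proof of this scenario.

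The closest rigorous work concerns the integer-valued recursion

$$\tau'=(\tau_1+\tau_2-1)_+, \tag{1}$$

studied by Collet *et al.* [5] and proposed by Derrida and Retaux [6] as a toy model of depinning (see also Ref. [7]). Its free energy vanishes as $\exp(-t^{-1/2+o(1)})$ at a distance $t$ from criticality [8]. Its critical survival probability was recently shown to be of order $n^{-2}$ [9]. We borrow from Refs. [5,6,8,10] the idea of following exponentially weighted moments and the product of their normalizations. Those works rely on exact identities and on an explicit critical surface, and neither is available for the Potts recursion.

In this paper we solve the layered problem for every $q\ge2$ and every strength of bounded disorder. The main step is a global argument that excludes all finite-disorder critical behavior. We then construct a scaling field that replaces the exact identities of Eq. (1). This gives the exponent $1/2$ with no $o(1)$ correction.

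In Sec. II we state the results and construct the scaling field. Random fixed points are excluded in Sec. III, and the flow near criticality is described in Sec. IV. Sections V, VI and VII treat the critical couplings, the correlation length and the magnetization. Section VIII contains our conclusions.

## II. RECURSION RELATIONS AND A CRITERION FOR CRITICALITY

### A. Model and results

We consider $\mathcal H=-\sum J_{ij}\delta_{\sigma_i,\sigma_j}$ on the diamond lattice with $b=2$ bonds and $l$ branches. Generation 0 is a single bond. In generation $n+1$, two terminal sites are joined by $l$ identical branches. Each branch consists of two independent lattices of generation $n$ in series. There are thus $2^n$ independent layers, with $d=1+\log_2l$ and $d_1=d-1$. Unless stated otherwise, $q\ge2$ and $l\ge2$ are real numbers.

For a reduced coupling $K=J/T$, put

$$R(K)=1+\frac{q}{e^K-1},\qquad X=\ln R(K). \tag{2}$$

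The variables $X$ add in series, and the couplings $K$ add in parallel. The exact recursion is therefore

$$X'=h(S),\qquad S=X_1+X_2,\qquad h(\ln R(K))=\ln R(lK), \tag{3}$$

with $X_1,X_2$ independent and identically distributed. This is model A of Ref. [3] for $l=2$, and the Ising model of that paper for $q=2$. In its model C, the variable $2K$ obeys Eq. (3). Its models B and D are the duals of C and A under $e^K\to R(K)$.

Primes denote renormalized quantities, and $\langle\cdots\rangle$ is the disorder average. We write $\langle f;\mathcal A\rangle$ for the average of $f1_{\mathcal A}$. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We set

$$\lambda=\ln l,\qquad \gamma=\ln2/\ln l=1/(d-1)\le1 .$$

The function $h$ is $C^1$, with $0<h(s)<s$ and $dh/ds>0$ for $s>0$. Both $h$ and $dh/ds$ vanish at $s=0$, and

$$h(s)=s-\lambda+O(e^{-s}),\qquad dh/ds=1+O(e^{-s}). \tag{4}$$

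In particular, $h(s)\ge s-c_0$ for some $c_0$. From

$$R^2-1=\frac{q\,[2+(q-2)e^{-K}]}{4\sinh^2(K/2)} \tag{5}$$

and $\sinh(lK/2)\ge l\sinh(K/2)$, we get $l^2(e^{2h}-1)\le e^{2s}-1$. Hence, for $0<\theta\le2$,

$$e^{\theta h(s)}-l^{-\theta}e^{\theta s}\le l^{-\theta}\big[(e^{2s}+l^2-1)^{\theta/2}-e^{\theta s}\big]\le1-l^{-\theta}. \tag{6}$$

Let $K_n$ and $X_n$ be the variables after $n$ iterations. The correlation between the terminals, which are $2^n$ bonds apart, is $e^{-X_n}$. The sequence $2^{-n}\langle X_n\rangle$ is nonincreasing and $2^{-n}(\langle X_n\rangle-c_0)$ is nondecreasing. Their common limit $1/\xi$ satisfies

$$2^n/\xi\le\langle X_n\rangle\le2^n/\xi+c_0. \tag{7}$$

Moreover, $X_n$ lies between the sums of $2^{n-m}$ independent copies of $X_m-c_0$ and of $X_m$. By the law of large numbers, $2^{-n}X_n\to1/\xi$ in probability. Thus $\xi$ is the typical correlation length across the layers. It is nonincreasing in $T$.

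Our first result needs no assumption on the disorder.

**(i)** *Every distribution of $K$ on $[0,\infty]$ that is fixed or periodic under Eq. (3) is a point mass.*

This covers all four models of Ref. [3]. For the other results, let $J$ have any nonconstant distribution supported in a compact subinterval of $(0,\infty)$. Then there is a temperature $0<T_c<\infty$ with the following properties.

**(ii)** *At $T_c$, for large $n$ and $1\le s\le l^{n/2}$,*

$$e^{-Cs^\gamma/n^2}\le P(K_n>s)\le e^{-cs^\gamma/n^2}. \tag{8}$$

*Moreover, $\langle K_n^p\rangle\asymp n^{2p(d-1)}$ for each $p>0$, and $\operatorname{Var}K_n\asymp n^{4(d-1)}$.*

**(iii)** *The length $\xi$ is infinite for $T\le T_c$ and finite for $T>T_c$. As $T\downarrow T_c$,*

$$\ln\xi\asymp(T-T_c)^{-1/2}. \tag{9}$$

**(iv)** *For integers $q$ and $l$, the spontaneous magnetization vanishes for $T>T_c$ and is bounded below by a positive constant for $T\le T_c$.*

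### B. A scaling field

Define

$$m_j=\langle X^je^{\gamma X}\rangle,\qquad M_j=\langle(X-\lambda)^je^{\gamma X}\rangle,\qquad G=M_0=1+u,\qquad \Pi_n=\prod_{k<n}G_k .$$

Equation (3) gives

$$M_j'=\frac12\sum_{i=0}^j\binom ji M_iM_{j-i}+\langle A_j(S)\rangle, \tag{10}$$

where $A_j(s)=(h-\lambda)^je^{\gamma h}-\frac12(s-2\lambda)^je^{\gamma s}$.

Fix $0<\epsilon\le\gamma$ with $e^{-\epsilon c_0}\ge3/4$. Put $y=\langle e^{\epsilon X}\rangle-1\le u$ and $E=u^2+y$. We have $A_j(0)=(-\lambda)^j(1-2^{j-1})$. By Eq. (4) and $\gamma\le1$, we also have $|A_j(s)-A_j(0)|\le C(e^{\epsilon s}-1)$ for $j\le4$. Equation (6) at $\theta=\gamma$ gives $A_0(s)\le\frac12-c\min(s,1)$. With $Q=M_3+3\lambda M_2=\langle(X-\lambda)^2(X+2\lambda)e^{\gamma X}\rangle\ge0$, we obtain

$$u'=u+u^2/2-v,\qquad v\ge c\langle\min(S,1)\rangle, \tag{11}$$

$$M_1'=GM_1+O(E), \tag{12}$$

$$M_2'=GM_2+M_1^2-\lambda^2+O(E), \tag{13}$$

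$$Q'=GQ+3M_1(M_2+\lambda M_1)+O(E), \tag{14}$$

$$M_4'=GM_4+4M_1M_3+3M_2^2-7\lambda^4+O(E). \tag{15}$$

The constants depend only on $q$ and $l$, and no term is assumed small.

The errors telescope. Since $e^{\epsilon h(s)}-1\ge\frac34(e^{\epsilon s}-1)-C\min(s,1)$, we have $y'\ge\frac32y-Cv$. For a small fixed $\kappa>0$, the quantity $\tilde u=u-\kappa y\asymp u$ then obeys

$$G\tilde u-\tilde u'\ge(\tfrac12-\kappa)u^2+\tfrac\kappa2y+(1-C\kappa)v\ge cE .$$

Dividing by $\Pi_{k+1}$ at step $k$ and summing gives

$$\sum_{k\ge n}E_k/\Pi_{k+1}\le Cu_n/\Pi_n. \tag{16}$$

By Eq. (12), the limit $\Delta=\lim M_1(n)/\Pi_n$ exists, and for every $n$

$$M_1(n)=\Delta\Pi_n+O(u_n),\qquad m_1(n)=\lambda+\Delta\Pi_n+O(u_n). \tag{17}$$

Equation (11) shows that $u_n/\Pi_n$ is multiplied at each step by at most $(1+u_n/2)/(1+u_n)$. It therefore tends to zero, whether or not $\sum u_n$ converges. By Eq. (17), $\Delta(T)$ is continuous. The same equation at $n=0$ shows that $\Delta$ is negative at low $T$ and positive at high $T$. We choose $T_c$ to satisfy

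$$\Delta(T_c)=0 .$$

Result (iii) will show that this zero is unique.

## III. ABSENCE OF RANDOM FIXED POINTS

Let $\mu_*$ be the zero-temperature distribution, $X\equiv0$. We prove the following statement.

*If $X_0$ is finite and nonconstant, and the distributions of the $X_n$ are tight, then their weak closure $\Omega$ contains $\mu_*$.*

This implies (i). Indeed, periodic orbits are tight, and the weight $p$ of $X=\infty$ evolves as $p'=1-(1-p)^2$, so it must be 0 or 1 on such an orbit.

Suppose that $\mu_*\notin\Omega$. The set $\Omega$ is compact and is mapped into itself, so none of its elements flows to $\mu_*$. Take $\Theta=4$ if $q\le4$, and any $\Theta>0$ if $q>4$.

### A. Lower bounds on exponential moments

Let $g(\theta)=\langle e^{\theta(X-\lambda)}\rangle$, possibly infinite. We claim that

$$g(\theta)>1/2\quad\text{on }\Omega,\qquad0\le\theta\le\Theta. \tag{18}$$

For $0<\theta\le2$, put $z=l^{-\theta}$. Equation (6) gives $g'-z\le(g-z)(g+z)$. If $g<1-z$, then $g$ flows to $z$, which means convergence to $\mu_*$. On $\Omega$ we therefore have $g\ge1-z$, as well as $g>z$, and Eq. (18) follows. In particular,

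$$\langle R^2\rangle\ge l^2-1\ge3,\qquad g(\theta)\ge(3/4)^{\theta/2}\quad(\theta\ge2), \tag{19}$$

where the second bound is Jensen's inequality. This proves Eq. (18) up to $\theta=4$.

Now let $q>4$ and $U=e^s-1$. Keeping the quadratic term in the expansion of $(1+q/U)^l$ gives

$$e^{h(s)}-1=\frac q{(1+q/U)^l-1}\le\frac{U^2}{l\,[U+2(l-1)]}.$$

Hence $e^{h(s)}\le e^s/l$ for $e^s\ge2l-1$. By monotonicity, $e^{h(s)-\lambda}\le\max(e^{s-2\lambda},3/4)$ for all $s$. For $\theta\ge2$ and finite $g$, Eq. (19) now gives $g'<g^2+(3/4)^\theta\le2g^2$. A value $g\le1/2$ would flow to zero, contradicting Eq. (19). This completes the proof of Eq. (18).

### B. Upper bounds on exponential moments

The truncated average $\langle e^{\theta(X-\lambda)};X<L\rangle$ is lower semicontinuous on $\Omega\times[0,\Theta]$, and it increases to $g$ with $L$. By compactness, twice this average exceeds $1+2\eta$ on the whole set, for some $L$ and $\eta>0$.

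Consider the bounded function

$$f(x)=e^{\Theta x}(1+\delta e^{\kappa x})^{-\Theta/\kappa},\qquad \delta,\kappa>0 .$$

Its logarithmic derivative $\theta(x)$ lies in $(0,\Theta)$, and $|d\theta/dx|\le\kappa\Theta$. Choose $\kappa$ small and $L_1\ge L$ large, independently of $\delta$. By Eq. (4), for $x_1\ge L_1$ and $x_2<L$,

$$f(h(x_1+x_2))\ge\frac{1+\eta}{1+2\eta}\,f(x_1)\,e^{\theta(x_1)(x_2-\lambda)} .$$

The event $\{X_1\ge L_1,\,X_2<L\}$ is disjoint from its mirror image. Therefore

$$\langle f(X_{n+1})\rangle\ge(1+\eta)\big[\langle f(X_n)\rangle-e^{\Theta L_1}\big].$$

Since $f$ is bounded, $\langle f(X_n)\rangle$ can never exceed $(1+1/\eta)e^{\Theta L_1}$. Letting $\delta\to0$ gives

$$\sup_n\langle e^{\Theta X_n}\rangle<\infty. \tag{20}$$

### C. The case $2\le q\le4$

Put $Y=R^2-1$ and $Y_s=(1+Y_1)(1+Y_2)-1$. We first show that $Y'/Y_s$ is a nondecreasing function of $Y_s$. It suffices that

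$$-\frac{d\ln Y}{d\ln K}=K\coth\frac K2+\frac{aK}{e^K+a},\qquad a=\frac q2-1\in[0,1],$$

be increasing in $K$. The first term is increasing and convex, with slope above $0.3$ at $K=1$. The second is nondecreasing for $K\le1$. For $K>1$, its slope is at least $-(K-1)e^{-K}\ge-e^{-2}$. The sum is therefore increasing.

A map with this property increases the relative variance $V=\operatorname{Var}Y/\langle Y\rangle^2$, a standard fact in reliability theory [11]. To see it, let $\tilde Y=Y_s\langle Y'\rangle/\langle Y_s\rangle$. Then $Y'-\tilde Y$ has mean zero and changes sign at most once, from negative to positive. Since $Y'+\tilde Y$ increases with $Y_s$, we have $\langle Y'^2-\tilde Y^2\rangle\ge0$.

With $r=\langle R^2\rangle\ge3$, we have $\langle Y_s\rangle=(r+1)\langle Y\rangle$ and $\operatorname{Var}Y_s\ge2r^2\operatorname{Var}Y$. Hence

$$V'\ge\frac{2r^2}{(r+1)^2}\,V\ge\frac98\,V .$$

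But $V_0>0$, while $V\le\langle R^4\rangle/4$ is bounded by Eq. (20). This is a contradiction.

### D. The case $q>4$

Now Eq. (20) holds for every $\Theta$. Since $\langle e^{\Theta(X'-c_0)}\rangle\ge\langle e^{\Theta(X-c_0)}\rangle^2$, these averages cannot exceed 1. Thus $X_n\le c_0$ for all $n$.

Put $U=R-1$ and $U_s=(1+U_1)(1+U_2)-1$. The ratio $U'/U_s$ increases with $U_s$, because $(e^K-1)/(e^{lK}-1)$ decreases with $K$. The essential supremum $\bar U_n$ follows the pure recursion, whose growth factor $\bar U'/\bar U$ increases with $\bar U$. As $\bar U_n$ is bounded, this factor is at most 1 at $\bar U_0$. Consequently $U'/U_s\le1/(2+\bar U_0)$ at every step, and

$$\langle U'\rangle\le\langle U\rangle\,\frac{2+\langle U\rangle}{2+\bar U_0}.$$

Since $\langle U_0\rangle<\bar U_0$, the distribution flows to $\mu_*$. This contradiction completes the proof.

## IV. THE FLOW NEAR THE CRITICAL SURFACE

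We show that there is $\eta>0$ such that, for $T$ near $T_c$ and $1\le n\le\bar n\equiv\lfloor\eta|\Delta|^{-1/2}\rfloor$,

$$\Pi_n\asymp n^2,\qquad u_n\le C/n,\qquad m_1\le C,\qquad m_2\le Cn,\qquad m_3\le Cn^2. \tag{21}$$

At $T_c$ we set $\bar n=\infty$. We also show that, for some $\alpha>0$ and all large $n$ in this range,

$$\langle e^{\gamma X_n};\ \alpha n<X_n\le n/\alpha\rangle\ge c/n. \tag{22}$$

Let $N$ be the first $n$ with $|\Delta|\Pi_n>\lambda/2$. For $n<N$, Eq. (17) gives $m_1\le CG$, and Jensen's inequality gives $\gamma m_1\ge G\ln G$. Hence $G$ and $m_1$ are bounded, with

$$E\le Cu,\qquad Q=m_3+O(1),\qquad m_2\le(m_1m_3)^{1/2}\le Cm_3^{1/2}.$$

These constants depend only on $q$ and $l$. At $T_c$ we have $N=\infty$, so the $X_n$ are tight and, by Eq. (7), $\xi=\infty$.

*Third moment.* At $T_c$, the sequence $Q_n$ is unbounded. Otherwise $(1+X_n)e^{\gamma X_n}$ would be uniformly integrable. By Sec. III, both $u_n$ and $m_1(n)$ would then tend to zero along a subsequence, contradicting Eq. (17).

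Put $r_n=(Q_n/\Pi_n)^{1/2}$. For $n<N$ and $Q_n\ge1$, Eqs. (14) and (17) give $|Q_{n+1}-G_nQ_n|\le C(u_n+|\Delta|\Pi_n)Q_n^{1/2}$. It follows that

$$|r_{n+1}-r_n|\le Cu_n\Pi_n^{-1/2}+C|\Delta|^{1/2}.$$

The first term telescopes: its sum over $n_0\le n<N$ is at most $C\Pi_{n_0}^{-1/2}=Cr_{n_0}Q_{n_0}^{-1/2}$. Choose $n_0$ with $Q_{n_0}\ge4$ so large, at $T_c$ and nearby, that this is less than $r_{n_0}/4$. Then choose $\eta$ small. By induction, $|r_n-r_{n_0}|\le r_{n_0}/2$ and $Q_n\ge1$ for $n_0\le n\le\min(\bar n,N-1)$. Thus $m_3\asymp\Pi_n$ for all $n\le\min(\bar n,N-1)$.

*Upper bound on $\Pi_n$.* Equation (15) now gives $M_4'\le GM_4+C\Pi$, so $m_4\le Cn\Pi_n$. Hölder's inequality $m_3^3\le m_1m_4^2$ yields $\Pi_n\le Cn^2$. Decreasing $\eta$ if necessary, we conclude that $N>\bar n$.

*Lower bound on $\Pi_n$.* For $n\le\bar n$, we have $M_1^2\le\lambda^2/2+CE$. Divide Eq. (13) by $\Pi_{k+1}$ and sum, using $M_2\ge0$ and Eq. (16). This gives

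$$I_n\equiv\sum_{k=n}^{\bar n}\frac1{\Pi_{k+1}}\le C\,\frac{M_2(n)+u_n}{\Pi_n}\le C\Pi_n^{-1/2}.$$

Therefore $I_n-I_{n+1}\ge cI_n^2$, and so $I_n\le C/n$. Since $I_{\lfloor n/2\rfloor}\ge n/(2\Pi_n)$, we get $\Pi_n\ge cn^2$.

*Remaining bounds.* As $u_k/\Pi_k$ is nonincreasing, $u_n\le Cu_k$ for $n/2\le k<n$. The sum of these $u_k$ is at most $C\ln(\Pi_n/\Pi_{\lfloor n/2\rfloor})\le C$. Hence $u_n\le C/n$, and Eq. (21) is proved. Next, for $x>0$,

$$\langle Xe^{\gamma X};X\le x\rangle\le(x+1/\gamma)\,u,\qquad\langle Xe^{\gamma X};X>x\rangle\le m_2/x. \tag{23}$$

By Eq. (17), $m_1\ge\lambda/3$ for large $n\le\bar n$. For small $\alpha$, Eq. (23) places at least half of $m_1$ in the range $\alpha n<X\le n/\alpha$. This proves Eq. (22).

## V. THE INFINITE-DISORDER CRITICAL POINT

### A. Merging of weak bonds

Let $K_s\le\min(K_1,K_2)$ be the coupling of two bonds in series, so that $K'=lK_s$. Since $1/R(K)\asymp K$ for $K\le1$, there is $K_*\le1$ such that $K_s\le K_1K_2/K_*$ whenever $K_1,K_2\le K_*$. The integer $\tau=\lfloor\log_l(K_*/K)\rfloor_+$ therefore satisfies

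$$\tau'\ge(\tau_1+\tau_2-1)_+,\qquad|X-\lambda\tau|\le C,\qquad\tau\le CX .$$

Define $p_n(i)=2^iP(\tau_n\ge i)$ for $i\ge1$, and $\Phi_n(k)=2^k\langle(\tau_n-k)_+\rangle$ for $k\ge0$. The difference $(\tau_1+\tau_2-k)_+-(\tau_1-k)_+-(\tau_2-k)_+$ counts the integers $1\le i\le k$ with $\tau_1\ge i$ and $\tau_2\ge k+1-i$. Hence

$$\Phi_{n+1}(k-1)\ge\Phi_n(k)+\frac14\sum_{i=1}^kp_n(i)\,p_n(k+1-i). \tag{24}$$

The definitions also give $2\Phi_n(k)=p_n(k+1)+\Phi_n(k+1)$. It follows that

$$p_n(i)\le2\Phi_n(i-1)\le2\langle\tau_{n+i-1}\rangle. \tag{25}$$

Put $N_\xi=\log_2\xi$. By Eq. (7), $p_n(i)$ and $\Phi_n(i)$ are at most a constant $C_0$ whenever $n+i\le N_\xi$. Also, $\tau_{n+j}+j$ is at least the maximum of $2^j$ independent copies of $\tau_n$. Using $1-(1-p)^{2^j}\ge1-e^{-2^jp}$, we get

$$p_{n+j}(i-j)\ge c\,p_n(i),\qquad0\le j<i,\quad n+i\le N_\xi. \tag{26}$$

For $w\ge2$ a power of two, let $\nu_n(w)=\sum_{4w<i\le5w}p_n(i)$. Suppose that $n+8w\le N_\xi$. Then

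$$\Phi_{n+j}(a-j)\ge c\,\nu_n(w)^2\qquad\text{for }5w\le a\le8w,\quad10w-a\le j\le a. \tag{27}$$

To prove this, iterate Eq. (24) from $\Phi_n(a)$. A pair $i_1,i_2\in(4w,5w]$ contributes at step $j_0=i_1+i_2-a-1\in[0,j-1]$. Its term is $\frac14p_{n+j_0}(i_1-j_0)\,p_{n+j_0}(i_2-j_0)$, which is at least $c\,p_n(i_1)p_n(i_2)$ by Eq. (26). Distinct pairs give distinct terms.

We can convert Eq. (27) into a bound on $\nu$ by means of

$$\Phi(k)=\sum_{i=1}^{m}2^{-i}p(k+i)+2^{-m}\Phi(k+m).$$

Take $m=w_1/2$ and sum over $4w_1\le k<4w_1+m$. This gives

$$\nu_{n_1}(w_1)\ge\frac{w_1}2\big[c\,\nu_n(w)^2-C_02^{-w_1/2}\big] \tag{28}$$

for $(n_1,w_1)=(n+3w,\,w)$. If $w\ge4$, it also holds for $(n_1,w_1)=(n+5w,\,w/2)$.

In the second case, $\omega=w\nu_n(w)$ is replaced by at least $c\omega^2-C$, while $n+10w$ is unchanged. A sufficiently large $\omega$ would thus remain large down to $w=2$, where Eq. (27) would contradict $\Phi\le C_0$. Hence $\nu_n(w)\le C/w$ whenever $n+10w\le N_\xi$.

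Now split $(4w,8w]$ into four intervals of length $w$, and move each to $(4w,5w]$ by Eq. (26). For powers of two $x\ge8$, we obtain

$$\langle\tau_n2^{\tau_n};\ x<\tau_n\le2x\rangle\le C\qquad\text{if }n+4x\le N_\xi. \tag{29}$$

This bound will be used in Sec. VI.

### B. Density of weak bonds at $T_c$

Here $N_\xi=\infty$. We prove that, for any fixed $K^*\ge K_*$ and large $m$,

$$P(K_m\le K_*)\ge c/m^2,\qquad P(K_m\le K^*/l)\le C/m^2. \tag{30}$$

*Upper bound.* Let $\tilde\tau=[\log_l(K^*/K)]_+$, so that $\tau\le\tilde\tau\le\tau+C$. Define $\tilde\Phi$ with $\tilde\tau$ in place of $\tau$. Put $\chi_0=\min(X,1)$, $\chi_j=1_{\{\tau\ge j\}}$ for $j\ge1$, and $p_n(0)=\langle\chi_0\rangle$.

Label the two bonds so that $X_1\ge X_2$. If $\tilde\tau'>0$, then $X_1\ge c$. For $X\ge c$, the derivative of $-\ln K$ with respect to $X$ is $1+O(e^{-X})$. Therefore

$$\log_l(K_1/K_s)\le\tau_2+C\chi_0^{(2)} .$$

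Split this increment into one step of size $C\chi_0^{(2)}$ followed by $\tau_2$ unit steps. A step can raise $(\tilde\tau_1-k)_+$ only if it ends above $k$. Since $\tau_1\ge\tau_2$, there is a constant $r$ such that, for $k\ge1$,

$$(\tilde\tau'-k+1)_+\le(\tilde\tau_1-k)_++C\sum_{\substack{i\ge j\ge0\\ i+j\ge k-r}}\chi_i^{(1)}\chi_j^{(2)} .$$

Averaging and iterating gives

$$\langle\tilde\tau_m\rangle\le\tilde\Phi_0(m)+C\sum_{n<m}\ \sum_{\substack{i\ge j\ge0\\ i+j\ge m-n-r}}2^{m-n-i-j}p_n(i)\,p_n(j). \tag{31}$$

The first term vanishes for large $m$, because $X_0$ is bounded. Label the other terms by $b_1=n+i$ and $b_2=n+j$. For fixed $b_1,b_2$, the weights $2^{m+n-b_1-b_2}\le2^r$ have a bounded sum over $n$.

By Eq. (25), $p_n(b-n)\le C(y_{b-1}+y_b)$, with $y_{-1}=0$. Equations (16) and (21) give $\sum_{k=n}^{2n}y_k\le C/n$, and so

$$\sum_{k\ge n}y_k\le C/n. \tag{32}$$

The terms of Eq. (31) with $n\ge m/16$ thus contribute at most $C/m^2$.

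For $n<m/16$, group the terms according to the least power of two $n_*>n$. Then $n_*\le m/8$ and $b_1\ge m/3$. Equation (26) gives $p_n(b_1-n)\le Cp_{n_*}(b_1-n_*)$. The sum of this bound over $b_1$ is at most

$$C\langle2^{\tau_{n_*}};\tau_{n_*}\ge m/5\rangle\le Cm_3(n_*)/m^3\le Cn_*^2/m^3 .$$

The sum over $b_2$ is at most $C/n_*$. Each group contributes at most $Cn_*/m^3$, and the groups add up to at most $C/m^2$. Hence $\langle\tilde\tau_m\rangle\le C/m^2$, which proves the upper bound in Eq. (30).

*Lower bound.* By Eq. (22), the sum of $p_n(i)$ over a range $cn<i\le Cn$ is at least $c/n$. Choose a power of two $w\asymp n$ with $4w$ below this range. Some interval of length $w$ in the range carries weight at least $c/n$. By Eq. (26), $\nu_{n_1}(w)\ge c/n$ for some $n_1\le Cn$.

Repeated use of the first case of Eq. (28) gives $\nu_{n_1+3kw}(w)\ge c_k/n$, for each fixed $k$ and large $n$. Equation (27) with $j=a$ then gives

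$$\langle\tau_m\rangle\ge c\,c_k^2/n^2\qquad\text{for }n_1+3kw+5w\le m\le n_1+3kw+8w .$$

These intervals are contiguous. Given $m$, take $n=\lfloor m/C_1\rfloor$ with $C_1$ a large constant. Then $m$ lies in one of the intervals with $k$ bounded, so $\langle\tau_m\rangle\ge c/m^2$. Finally,

$$\langle\tau_m\rangle\le jP(\tau_m\ge1)+2^{-j}\Phi_m(j)\le jP(\tau_m\ge1)+2^{-j}C/m^2 .$$

A large fixed $j$ gives the lower bound in Eq. (30).

### C. Distribution of the couplings

The series rule reads

$$e^{K_s}=\frac{e^{K_1+K_2}+q-1}{e^{K_1}+e^{K_2}+q-2},$$

so $K_s\ge\min(K_1,K_2)-\ln q$. Let $\hat K$ be the minimum of the $2^j$ independent copies of $K_{n-j}$ that determine $K_n$. Then

$$l^j(\hat K-2\ln q)\le K_n\le l^j\hat K .$$

For $j\le n/2+1$, Eq. (30) with $K^*=l(1+2\ln q)$ gives

$$(1-C/n^2)^{2^j}\le P(K_n>l^j)\le(1-c/n^2)^{2^j}.$$

Since $2^j=(l^j)^\gamma$, this proves Eq. (8). The moments follow by integration; the range $s>l^{n/2}$ is negligible because $K_n\le Cl^n$. Both $K_n\le n^{2/\gamma}$ and $K_n>2n^{2/\gamma}$ have probability at least $c$, which gives the variance. Result (ii) is proved.

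## VI. THE CORRELATION LENGTH

### A. Dependence on the scaling field

Let $T$ be near $T_c$, with $\Delta>0$. Equations (7) and (21) give $\xi\ge c\,2^{\bar n}$. We now show that $N_\xi\le C\bar n$.

Put $D_n=\Delta\Pi_n$, so that $D_{\bar n}\asymp1$. Fix a large $B$, and let $n_2$ be the first $n\ge\bar n$ with $D_n\ge B$. The constants in the following estimates do not depend on $B$, provided $T$ is close enough to $T_c$.

For $\bar n\le n\le n_2$, the monotonicity of $u_n/\Pi_n$ gives $u_n\le CD_n/\bar n$. Thus $u_n$ is small, $D_n\le2B$, and $m_1\ge D_n$ by Eq. (17). Summing Eq. (13) with the help of Eq. (16) gives

$$M_2(n)/\Pi_n\le C/\bar n+2n\Delta D_n,\qquad\text{hence}\qquad m_2\le CnD_n^2 .$$

Equation (23) now shows that, for suitable $c_1$ and $C_1$,

$$\langle X_ne^{\gamma X_n};\ c_1\bar n<X_n\le C_1nD_n\rangle\ge D_n/2. \tag{33}$$

In particular $u_n\ge c/n$, and so $D_n\ge c(n/\bar n)^c$. It follows that $n_2\le\bar nB^C$.

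At $n=n_2$, the range in Eq. (33) is covered by $O(\ln B)$ dyadic intervals of $\tau$. If $N_\xi\ge C_2Bn_2$, with $C_2$ a large constant, Eq. (29) applies to each of them. We would then have $B/2\le C\ln B$, which is false for large $B$. Therefore $N_\xi\le C\bar n$, and

$$\ln\xi\asymp\Delta^{-1/2}. \tag{34}$$

### B. Dependence on the temperature

It remains to prove that $\Delta\asymp T-T_c$. A dot denotes $d/dT$. We have $\dot X_0\asymp1$, and $\dot X_k>0$ for all $k$. Define $W_k[f]=\langle f(X_k)e^{\gamma X_k}\dot X_k\rangle$. Differentiating Eq. (3) gives $W_{k+1}[f]=G_kW_k[\mathcal L_kf]$, with the positive operator

$$\mathcal L_kf(x)=G_k^{-1}\big\langle e^{\gamma X_k}\rho(x+X_k)\,f(h(x+X_k))\big\rangle,\qquad\rho(s)=2e^{\gamma[h(s)-s]}\frac{dh}{ds}.$$

Here $\rho(0)=0$ and $\rho(s)=1+O(e^{-s})$.

Let $n$ be large, and suppose that $|\Delta(T)|\le n^{-13/5}$. Section IV applies to all $k\le n$, and Eq. (17) gives $|M_1(k)|\le Ck^{-3/5}$. Therefore

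$$|\mathcal L_kx-x|\le Ck^{-3/5}+C(1+x)e^{-x}. \tag{35}$$

To absorb these errors, let $\psi(x)=\sqrt x$ for $x\ge L$, and $\psi(x)=\sqrt L\,e^{-a(L-x)}$ for $x<L$. We claim that, for suitable $L$ and $a\ge1$ and all large $k\le n$,

$$\mathcal L_k\psi-\psi\le\begin{cases}-c\,(1+x)^{-1/2},&x\le k,\\ Ck^{-3/5},&x>k.\end{cases} \tag{36}$$

For $s\ge L\ge c_0+1$, we have $\psi(h(s))\le\sqrt{h(s)}$. Hence $\rho(s)\psi(h(s))\le\sqrt{s-\lambda}+Cse^{-s}$, with $C$ independent of $a$ and $L$. Now use

$$\sqrt{x+z}=\sqrt x+\frac{z-(\sqrt{x+z}-\sqrt x)^2}{2\sqrt x},\qquad z=X_k-\lambda .$$

Under the weight $e^{\gamma X_k}/G_k$, the mean of $z$ is $O(k^{-3/5})$. By Eq. (22), the mean of the squared term is at least $c$ when $x\le k$. This proves Eq. (36) for $x\ge L$, once $L$ is large.

Next choose $a$ so large that $\rho(x)\psi(h(x))\le\psi(x)/2$ on $[0,L]$. This is possible because $\rho(0)=0$ and $h(x)<x$ for $x>0$. By Eq. (21), the weighted distribution of $X_k$ tends to $\mu_*$ and has bounded mean. Since $\rho(s)\psi(h(s))$ is continuous and grows only as $\sqrt s$, we get $\mathcal L_k\psi\le\frac34\psi$ on $[0,L]$ for large $k$. This proves Eq. (36).

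For a large constant $B$, put $f_+=x+B\psi$ and $f_-=(x-B\psi)_+$. Equations (35) and (36) give, for $k_0\le k\le n$,

$$\mathcal L_kf_+\le(1+Ck^{-8/5})f_+,\qquad\mathcal L_kf_-\ge(1-Ck^{-8/5})f_- .$$

The corrections are summable. By Eq. (22), we can fix $k_0$ so that $W_{k_0}[f_-]\ge c$ near $T_c$. Since $cf_-\le1+\gamma x\le Cf_+$, we conclude that

$$\dot m_1(n)=W_n[1+\gamma x]\asymp\Pi_n\asymp n^2. \tag{37}$$

Given a small $t>0$, take $n=\lfloor t^{-5/14}\rfloor$, so that $t\asymp n^{-14/5}$. Integrate Eq. (37) from $T_c$ to $T\le T_c+t$, and use Eq. (17). As long as $|\Delta|\le n^{-13/5}$, we find

$$\Delta(T)\Pi_n+O(1/n)\asymp(T-T_c)\,n^2 .$$

This gives $|\Delta(T)|\le C(t+n^{-3})\ll n^{-13/5}$. By continuity, the condition on $\Delta$ holds throughout the interval. Since $tn^2\gg1/n$, we obtain $\Delta(T_c+t)\asymp t$. Together with Eq. (34) and the monotonicity of $\xi$, this proves (iii).

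## VII. THE MAGNETIZATION

Let $q$ and $l$ be integers, and fix both terminals of generation $n$ in state 1. The magnetization $\mathcal M_n$ is the average of $[qP(\sigma_i=1)-1]/(q-1)$ over sites and disorder. In the random-cluster representation, the quantity being averaged is the probability that $i$ is connected to a terminal. We use two standard facts for $q\ge1$ [12]. Increasing events are positively correlated. The probability of an increasing event in a subgraph lies between its values for free and wired boundary conditions.

A site is an endpoint of an elementary bond, which belongs to nested cells of generations $0,1,\dots,n$. Consecutive cells share a terminal. The site is therefore connected to the boundary if each cell of generation $k<n$ connects its own terminals. For the cell of generation $k$, this has probability at least its free value $e^{-X_k}$. Positive correlation and Jensen's inequality give

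$$\mathcal M_n\ge\exp\Big(-\sum_{k\ge0}\langle X_k\rangle\Big).$$

At $T_c$, the sum converges by Eq. (32), since $\epsilon\langle X_k\rangle\le y_k$. It is smaller for $T<T_c$.

For $T>T_c$, we have $\xi<\infty$, so $K_k\to0$ in probability. Divide the lattice into $(2l)^j$ cells of generation $n-j$. Exactly $2l^j$ of them touch a terminal, and they contain a fraction $2^{1-j}+o(1)$ of the sites. Any other site can reach a terminal only by crossing one of these cells. A crossing has probability at most its wired value $1-e^{-K_{n-j}}$. Hence

$$\mathcal M_n\le2^{1-j}+o(1)+2l^j\langle1-e^{-K_{n-j}}\rangle .$$

Letting $n\to\infty$ and then $j\to\infty$ gives $\mathcal M_n\to0$. This proves (iv).

## VIII. CONCLUSIONS

We have determined the critical behavior of layered Potts models on diamond lattices for all $q\ge2$ and $l\ge2$. There is no random fixed point at finite disorder, whether perturbative or not. At $T_c$, weak bonds survive with density of order $n^{-2}$. They control the renormalized couplings, which obey the Weibull-type bounds of Eq. (8). This accounts for the diverging moments seen by Andelman and Aharony, and it gives their growth rate. The density is summable in $n$, which produces the magnetization jump. The correlation length diverges faster than any power, with an exponent $1/2$ that is independent of $q$, $d$ and the disorder.

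We have not determined the amplitude in Eq. (9), or shown that $K_n/n^{2(d-1)}$ converges in distribution. Our proofs also leave out $q<2$ and $l<2$, including the formal expansion points $q\simeq0.54$ and $l\simeq1.45$ of Ref. [3]. Finally, the results concern hierarchical lattices. For the McCoy-Wu model on the square lattice, Fisher's analysis [13] predicts a continuous magnetization and power-law correlation lengths. If that prediction holds, the Migdal-Kadanoff approximation captures the flow to infinite disorder but changes the order of the transition.

## References

[1] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[2] D. Andelman and A. Aharony, Phys. Rev. B **31**, 4305 (1985).

[3] P. T. Muzy, A. P. Vieira, and S. R. Salinas, *Correlated disordered interactions on Potts models*, arXiv:cond-mat/0201575.

[4] B. Derrida and E. Gardner, J. Phys. A **17**, 3223 (1984).

[5] P. Collet, J.-P. Eckmann, V. Glaser, and A. Martin, Commun. Math. Phys. **94**, 353 (1984).

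[6] B. Derrida and M. Retaux, J. Stat. Phys. **156**, 268 (2014).

[7] L.-H. Tang and H. Chaté, Phys. Rev. Lett. **86**, 830 (2001).

[8] X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits, and Z. Shi, Ann. Probab. **49**, 637 (2021); arXiv:1907.01601.

[9] E. Aïdékon, X. Chen, Y. Hu, and Z. Shi, *The decay rate of the sustainability probability of critical Derrida–Retaux systems*, arXiv:2612.25036.

[10] X. Chen, B. Derrida, Y. Hu, M. Lifshits, and Z. Shi, *A max-type recursive model: some properties and open questions*, arXiv:1705.04787.

[11] R. E. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston, New York, 1975).

[12] G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).

[13] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).
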